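# Hash tables with buckets and overflow bits: a short proof from one Poisson snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicaud and Rotondo determined the high-probability behaviour of bucketed (SIMD) hash tables under random probing: the bucket loads, the overflow bits, and the costs of construction and search. Their proof uses Wormald's differential equation method on two time scales. We give a short, self-contained proof of these results. We let probes arrive at Poisson times and inspect the table once, when the expected number of stored keys is $k$. At that moment the buckets are independent, and the table is only a few insertions away from the table with exactly $k$ keys. The argument gives explicit tail bounds, and its estimate of the loads holds up to a full table.

## 1. Introduction

### The model

A table has $n$ buckets. Each has room for $b$ keys and has $d\ge1$ overflow bits. Initially the buckets are empty and the bits are unset. Put $N=bn$.

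Every key has its own sequence of *probes* (also called hops). All probes are independent uniform pairs (bucket, label) in $[n]\times[d]$. An insertion follows the key's probes. If the probed bucket has room, the key is stored there. Otherwise the bit with the probe's label is set in that bucket, and the next probe is tried.

A search follows the same probes until it finds the key or meets an unset bit. In the variant without bits, it stops when it finds the key or a non-full bucket. Bits never affect where keys are stored.

After $k$ insertions of distinct keys, let

- $U_i(k)$ be the number of buckets holding exactly $i$ keys, for $0\le i\le b$;
- $V_j(k)$ be the number of full buckets with exactly $j$ bits set, for $0\le j\le d$;
- $R(k)$ be the total number of probes made.

Let $Z_\lambda$ be Poisson with mean $\lambda$, and put
$$
g(\lambda)=\mathbb E\min(Z_\lambda,b)=b-e^{-\lambda}\sum_{i<b}(b-i)\frac{\lambda^i}{i!}.
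$$
Then $g'(\lambda)=\Pr(Z_\lambda<b)>0$, and $g$ increases from $0$ to $b$. So for $t\in[0,1)$ there is a unique $\lambda=\lambda_b(t)\ge 0$ with $g(\lambda)=bt$. With this $\lambda$, define
$$
u_i(t)=\frac{\lambda^i e^{-\lambda}}{i!}\quad(i<b),\qquad u_b(t)=1-\sum_{i<b}u_i(t),
$$
$$
v_j(t)=\binom dj e^{-(d-j)\lambda/d}\int_0^\lambda\frac{y^{b-1}}{(b-1)!}\bigl(e^{-y/d}-e^{-\lambda/d}\bigr)^j\,dy .
$$
Finally, write $f(y)=y^{b-1}e^{-y}/(b-1)!$ for the gamma density, and set
$$
P(b,z)=\int_0^z f(y)\,dy,\qquad F_{b,d}(\lambda)=\int_0^\lambda f(y)\bigl(1-e^{-(\lambda-y)/d}\bigr)\,dy .
$$

### The theorem

The following statement collects the main results of [8, §2.3 and §4], with the error rates given in [8, §5].

**Theorem 1 (Nicaud–Rotondo).** *Fix $b$, $d$, $0<\vartheta<\theta<1$ and $0<\varepsilon<1/2$. With probability $1-o(n^{-c})$ for every $c>0$, statements (i) and (ii) hold simultaneously and uniformly for all $k\le\theta N$, where $t=k/N$ and $\lambda=\lambda_b(t)$.*

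*(i) For all $i$ and $j$, the differences*
$$
U_i(k)-nu_i(t),\qquad V_j(k)-nv_j(t),\qquad R(k)-n\lambda
$$
*are $O(n^{1/2+\varepsilon})$.*

*(ii) Given the table, the expected number of probes in a search is, up to an error $O(n^{-1/2+\varepsilon})$:*

- *$\lambda/(bt)$ for a uniformly chosen stored key, provided $t\ge\vartheta$;*
- *$1/(1-u_b(t))$ for an absent key, without bits;*
- *$1/(1-F_{b,d}(\lambda))$ for an absent key, with bits.*

*For $d\ge2$, one has $F_{b,d}(\lambda)=P(b,\lambda)-(1-\frac1d)^{-b}e^{-\lambda/d}P\bigl(b,(1-\frac1d)\lambda\bigr)$.*

*(iii) The functions $u_i,v_j$ form the unique solution on $[0,1)$ of*
$$
\begin{aligned}
\tfrac{1-u_b}{b}\,u_i'&=\mathbf 1_{i>0}\,u_{i-1}-\mathbf 1_{i<b}\,u_i &&(0\le i\le b),\\
\tfrac{1-u_b}{b}\,v_0'&=u_{b-1}-v_0,\\
\tfrac{1-u_b}{b}\,v_j'&=\bigl(1-\tfrac{j-1}d\bigr)v_{j-1}-\bigl(1-\tfrac jd\bigr)v_j &&(1\le j\le d),
\end{aligned}
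$$
*with $u_0(0)=1$ and all other initial values zero.*

### Previous work

Overflow bits go back to Amble and Knuth [2]. Larson [6] analysed buckets with at most one bit, and Martini and Burkhard [7] studied several bits in a slightly different model. As discussed in [8], those analyses give weaker statements and are partly heuristic. Aamand, Knudsen and Thorup [1] found the order of magnitude of the fraction of non-full buckets, also for growing $b$. They couple the process with bins of unlimited capacity and use Azuma's inequality.

The only proof of Theorem 1 that I know is that of [8]. It applies the differential equation method of Wormald [10], in Warnke's quantitative form [9], first with time counted in insertions and then with time counted in probes. It then matches the two time scales. The formulas are obtained by solving the differential equations, with an induction on iterated integrals for $v_j$. The authors remark that concentration inequalities and Poissonization should help to complete the older arguments, but do not pursue this.

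Embedding an urn process in Poisson processes is classical; see Holst [3]. The idea of using independent clocks in place of the differential equation method appears in Janson and Luczak's work on the $k$-core [4]. Comparing a Poisson sample with a fixed-size sample by adding or removing a few points is also a standard idea.

### What is new

The contribution is a simpler proof. We choose the Poisson parameter to match the number of *stored keys*, and compare the two tables directly. This removes the need for a fluid-limit theorem, a stability estimate or the inversion of a random time change. No differential equation has to be solved, because $u_i$ and $v_j$ are the state probabilities of one bucket. We use only Markov's inequality and elementary properties of Poisson processes [5].

The proof gives the following non-asymptotic bounds.

**Theorem 2.** *Let $0\le k<N$, $t=k/N$ and $\lambda=\lambda_b(t)$. Let $x$ be an integer with $1\le x\le n$, and put $\eta=e^{-x^2/(4n)}$.*

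*(a) For every $i$,*
$$
\Pr\bigl(|U_i(k)-nu_i(t)|>(b+1)x\bigr)\le4\eta .
$$

*(b) If $x\le(1-t)n/2$, then with $D=8bx/(1-t)$ and for every $j$,*
$$
\Pr\bigl(|V_j(k)-nv_j(t)|>x+D\bigr)\le5\eta,\qquad
\Pr\bigl(|R(k)-n\lambda|>(\lambda+1)x+D\bigr)\le5\eta .
$$

These bounds hold for all $n$, $b$ and $d$. Part (a) does not require the load to be bounded away from $1$, as [8] does. Section 2 proves Theorem 2, and Section 3 deduces Theorem 1.

## 2. Proof of Theorem 2

We use one form of Chernoff's bound. Let $X$ be a Poisson variable or a sum of independent $[0,1]$-valued variables, with $\mathbb EX\le A$. Then
$$
\Pr(|X-\mathbb EX|\ge y)\le2e^{-y^2/(4A)}\qquad(0\le y\le2A).\tag{1}
$$
Indeed, in both cases $\log\mathbb Ee^{s(X-\mathbb EX)}\le(e^s-1-s)\,\mathbb EX\le As^2$ for $|s|\le1$. Apply Markov's inequality with $s=\pm y/(2A)$.

### Step 1: the snapshot

Listed in the order in which they are made, the probes of the successive insertions are independent and uniform. We may therefore generate the table from one infinite i.i.d. sequence of probes. Each probe adds a key to its bucket if there is room, and otherwise sets a bit. Then $R(m)$ is the index of the $m$-th probe that adds a key.

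Let these probes arrive at the points of an independent Poisson process of rate $n$. By Poisson splitting, the buckets receive independent rate-one Poisson processes of probes, with independent uniform labels. The state of a bucket depends only on its own probes. Hence **at any fixed time the buckets are i.i.d.**

Call the table at time $\lambda=\lambda_b(t)$ the *snapshot*. In it, a bucket's load is distributed as $\min(Z_\lambda,b)$, so it equals $i$ with probability $u_i(t)$.

The time $y$ at which a bucket fills has density $f(y)$. From then on, its $d$ bits are hit by independent Poisson processes of rate $1/d$. So the probability that it is full in the snapshot, with exactly $j$ bits set, is
$$
\int_0^\lambda f(y)\binom dj\bigl(1-e^{-(\lambda-y)/d}\bigr)^j\bigl(e^{-(\lambda-y)/d}\bigr)^{d-j}\,dy=v_j(t).\tag{2}
$$
To see the equality, distribute the factor $e^{-y}=(e^{-y/d})^d$ of $f(y)$ over the $d$ bracketed factors.

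### Step 2: concentration in the snapshot

Let $U_i^*$ and $V_j^*$ be the bucket counts in the snapshot, $K$ its number of keys, and $M$ the number of probes that have arrived.

Each of $U_i^*$, $V_j^*$ and $K/b$ is a sum of $n$ independent $[0,1]$-valued variables. By the choice of $\lambda$, we have $\mathbb EK=ng(\lambda)=k$. The variable $M$ is Poisson with mean $n\lambda$. Apply (1) with $A=n$ to the sums and with $A=(\lambda+1)n$ to $M$. Each of the following inequalities then fails with probability at most $2\eta$:
$$
|K-k|<bx,\qquad|U_i^*-nu_i(t)|<x,\qquad|V_j^*-nv_j(t)|<x,\qquad|M-n\lambda|<(\lambda+1)x.\tag{3}
$$

### Step 3: loads

The snapshot has the same loads as the table after $K$ insertions, and one insertion changes $U_i$ by at most $1$. Thus, for every outcome,
$$
|U_i(k)-U_i^*|=|U_i(k)-U_i(K)|\le|k-K|.
$$
Together with the first two inequalities in (3), this proves (a).

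### Step 4: probes and bits

Put $a=bx$ and $k_-=\max(k-a,0)$. The hypothesis of (b) gives $k+a<N$. If $|K-k|<a$, then both $M$ and $R(k)$ lie between $R(k_-)$ and $R(k+a)$. One probe changes $V_j$ by at most $1$, so in this case
$$
|V_j(k)-V_j^*|\le|R(k)-M|\le W,\qquad\text{where }W=R(k+a)-R(k_-).\tag{4}
$$

The variable $W$ is the total cost of at most $2a$ specified insertions. During each of them, at most $(k+a)/b\le(1+t)n/2$ buckets are full. Put $s=(1-t)/4$. Given the earlier insertions, each cost $G$ is therefore geometric with some success probability $p\ge2s$, and
$$
\mathbb E\bigl[e^{sG}\mid\text{earlier insertions}\bigr]=\frac p{p-1+e^{-s}}\le\frac p{p-s}\le2 .
$$
Hence $\mathbb Ee^{sW}\le4^a$. Since $sD=2a$, Markov's inequality gives
$$
\Pr(W>D)\le(4/e^2)^a\le e^{-a/2}\le\eta,
$$
where the last inequality uses $a\ge x\ge x^2/n$.

By (4), each estimate in (b) follows from $W\le D$ and two of the inequalities in (3). So each fails with probability at most $5\eta$. ∎

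## 3. Proof of Theorem 1

**(i)** Take $x=\lceil n^{1/2+\varepsilon}\rceil$. For large $n$, Theorem 2 applies to every $k\le\theta N$, with $\lambda\le\lambda_b(\theta)$ and $D\le8bx/(1-\theta)$. By a union bound over $k$, $i$ and $j$, all the errors are $O(x)$, except with probability $O\bigl(ne^{-n^{2\varepsilon}/4}\bigr)$.

**(ii)** A search for a stored key retraces its insertion, because full buckets stay full and set bits stay set. Its average cost is therefore $R(k)/k$, and (i) gives the claim for $k\ge\vartheta N$.

An absent key has fresh probes. Given the table, its search length is geometric with mean $1/(1-q)$, where
$$
q=\frac{U_b(k)}n\quad\text{without bits},\qquad q=\sum_j\frac jd\,\frac{V_j(k)}n\quad\text{with bits}.
$$
In both cases $q\le U_b(k)/n\le\theta$. By (i), replacing $q$ with $u_b(t)$ or $\sum_j\frac jd v_j(t)$, respectively, changes $1/(1-q)$ by $O(n^{-1/2+\varepsilon})$.

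Taking the mean of the binomial law inside (2) gives
$$
\sum_j\frac jd\,v_j(t)=F_{b,d}(\lambda)=P(b,\lambda)-e^{-\lambda/d}\int_0^\lambda\frac{y^{b-1}}{(b-1)!}\,e^{-(1-1/d)y}\,dy .
$$
For $d\ge2$, the substitution $z=(1-1/d)y$ gives the stated closed form. For $d=1$, the last integral is $\lambda^b/b!$.

**(iii)** Write $(b,j)$ for the state "full with $j$ bits set". In Step 1, a single bucket is a Markov chain on the path
$$
0\to1\to\cdots\to b-1\to(b,0)\to(b,1)\to\cdots\to(b,d).
$$
It leaves a state $i<b$ at rate $1$, and the state $(b,j)$ at rate $1-j/d$. The derivative of a state probability with respect to the time $\lambda$ is its inflow minus its outflow. These are the right-hand sides in (iii), with $u_b=\sum_jv_j$. The left-hand sides are the same derivatives, since
$$
\frac{dt}{d\lambda}=\frac{g'(\lambda)}b=\frac{1-u_b}b .
$$
The initial values are those of an empty bucket. The solution is unique because the system is smooth on $\{u_b<1\}$, where this solution stays. ∎

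**Remark.** For fixed $c>0$, taking $x=\lceil2\sqrt{(c+1)\,n\log n}\,\rceil$ instead gives errors $O(\sqrt{n\log n})$ in (i), with probability $1-O(n^{-c})$. By Theorem 2(a), the estimate for the $U_i$ then holds simultaneously for all $k<N$.
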